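# A short proof of the critical-droplet theorem for Kawasaki dynamics with two types of particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Den Hollander, Nardi and Troiani identified the critical droplets of a two-species lattice gas in three parameter regions. We give a short, self-contained proof. Their move-by-move exploration of the energy landscape is replaced by one counting inequality and two invariants. We also correct three details of the statement and prove that each correction is necessary.

## 1. Introduction

### 1.1 The model

We use the dual coordinates of [3]. The *sites* are the points of ℤ² and of (ℤ+½)², and these two lattices are the two *colours*. Neighbours differ by (±½, ±½). Let Λ be the set of sites in the square [−3/2, M+2]², and ∂Λ the set of those on its boundary. (Our M is L−2 in [3].) Particles interact only in Ω = [0, M+½]². The boundary of Ω is the *wall*, and the other sites of Ω are *interior*.

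A configuration is a pair of disjoint sets T, S ⊂ Λ, the positions of the particles of types 1 and 2. We call S its *arrangement* and |S| its *level*. A *bond* is a pair of neighbouring particles in Ω of different types. A *cluster* is a component under bonds, possibly a single particle. With binding energy U = 1 and activation energies a = Δ₁ > 0 and b = Δ₂, the energy is

$$H=a|T|+b|S|-\#\{\text{bonds}\}.$$

In a move, a particle hops to an empty neighbouring site, or is created or annihilated on ∂Λ. As in [3], we assume

$$b>2+a,\qquad \varepsilon:=4-a-b>0,\qquad (\ell-1)\varepsilon<a<\ell\varepsilon,\qquad M>2\ell,$$

for an integer ℓ ≥ 4. In particular a < 1. The three regions [3, Fig. 4] are

**RA:** b < 3;  **RB:** 3 < b < 2+2a;  **RC:** b > 3+a.

Put

$$n=\ell(\ell-1)+1,\qquad E^*=(2\ell+1)a-n\varepsilon,\qquad \Gamma=E^*+b.$$

We identify a site with its *cell*, the closed unit square centred at it. The corners of the cell are the neighbours of the site. Write N(S) for the set of all neighbours of sites of S. A corner is *private* if it has exactly one neighbour in S.

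A *shape* is a nonempty finite set of cells of one colour, and its *box* is its circumscribing rectangle. A shape is *monotone* if it is connected and meets each horizontal and vertical line in an interval. A *block* is an ℓ×(ℓ−1) rectangle in either orientation. We write K+x and K−x for adding and removing a site. The configuration [K] has S = K and T = N(K)∩Ω.

Among the configurations [K] with K a shape of n interior sites, define:

- 𝒟_A: K is a block with one cell attached to a side;
- 𝒟_B: K is monotone, and its box has sides ℓ, ℓ or ℓ+1, ℓ−1;
- 𝒟_C: K is monotone, and its box has semiperimeter 2ℓ.

Let 𝒟_B° consist of the members of 𝒟_B with no particle on the wall.

### 1.2 The theorem

Let □ be the empty configuration. Let ⊞ consist of the two configurations [K] in which K is the M×M square of interior sites of one colour. Let Φ(η,η′) be the minimum, over paths from η to η′, of the maximal energy on the path, and put Γ\* = Φ(□,⊞). Paths are self-avoiding; we erase loops when concatenating them.

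A *gate* is a set of configurations of energy Γ\* on optimal paths from □ to ⊞ that meets every such path. Let 𝒢 be the union of the minimal gates [6]. Let 𝒞_bd be the set of configurations at which optimal paths first enter 𝒢. Let 𝒫 be the set of configurations visited just before this entrance, and N\* the cardinality of 𝒫 modulo translations.

The set 𝒟^bd2 is obtained from a set 𝒟 by adding a *free* type 2 particle on ∂Λ. The set 𝒞\* is obtained from 𝒞_bd by moving the free particle without forming a bond. The set 𝒞_att is obtained from 𝒞\* by one move that gives the free particle a bond and does not raise the energy. Hypothesis (H3) consists of the following statements.

- **(H3-a)** Each member of 𝒫 is a single cluster, of diameter bounded independently of Λ, and 𝒞_bd ⊂ 𝒫^bd2.
- **(H3-b)** A move from 𝒞\* that adds a particle or increases the number of clusters leads above Γ\*.
- **(H3-c)** Every optimal path from 𝒞_bd to ⊞ meets 𝒞_att. For each member of 𝒫, the free particle can be walked to the cluster and attached so that the result ζ has Φ(ζ,⊞) < Γ\*.

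Define p(m) by ∑ p(m)xᵐ = ∏_{j≥1}(1−xʲ)⁻⁴.

**Theorem.** *In each of RA, RB and RC, we have Γ\* = Γ and 𝒞_bd = 𝒫^bd2, and (H3) holds. Moreover:*

| Region | Protocritical droplets | N\* |
|---|---|---|
| RA | 𝒫 = 𝒟_A | 8ℓ−4 |
| RB | 𝒟_B° ⊂ 𝒫 ⊂ 𝒟_B | p(ℓ−1) + 2p(ℓ−2) |
| RC | 𝒫 = 𝒟_C | ∑ p(ℓ−1−t²), over t ∈ ℤ with t² < ℓ |

This is [3, Theorems 1.7–1.10], for the same parameters and the same box, with three necessary corrections. We refer to the arXiv version of [3].

1. **The count.** In RB and RC, [3] multiplies Kurz's count of shapes up to symmetry [5] by 8, which overcounts the symmetric shapes. For ℓ = 4 there are 11 shapes up to symmetry. Up to translation there are 40 + 2·14 = 68, not 88.
2. **The wall in RB.** The theorem in [3] states 𝒫 = 𝒟_B, although its Section 5.2.1 notes exceptions near the boundary. Equality holds modulo translations. Remark 13 shows that literal equality fails for every ℓ ≥ 5.
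3. **Attachment.** In [3], 𝒞_att allows only hops of the free particle itself. A corner particle of type 1 can also hop to the free particle at no cost. Remark 11 shows that (H3-c) is false unless this move is included.

### 1.3 Previous work and what is new

The model, and the consequences of (H3) for the nucleation time, are in [1]. The value of Γ\* and the energy minimizers were found in [2]. The only previous proof of the theorem known to us is [3]. It builds on [2] and follows the possible particle moves through a long sequence of pictured cases.

The new part of our proof is Section 3. A count of missing bonds gives a condition on S alone for a type 2 particle to move. Two short invariants then give 𝒫 ⊂ 𝒟_A in RA and 𝒫 ⊂ 𝒟_B in RB, without tracking the type 1 particles or the wall. Sections 2–5 contain the whole proof, except for one point about droplets touching the wall in RB when b ∈ ℤ+aℤ. That point is only asserted in [3], and Section 6 proves it.

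We use no result of [1–3]. The decomposition into levels and the motion of a particle with a partner are ideas from [3]. The functional σ below is the bipartite isoperimetric cost used for hard-core dynamics in [4], and is related to the functional 𝒯 of [2]. The description of minimizers by corner diagrams is from [5].

## 2. Counting

Put σ(S) = |N(S)| − |S|. This is additive over the two colours.

**Lemma 1.** *A shape K meeting ρ rows and κ columns has σ(K) ≥ ρ+κ+1, with equality exactly when K is monotone.*

*Proof.* A horizontal run of m cells has m+1 vertical edges, so K has at least |K|+ρ vertical edges. These lie on at least κ+1 lines, and a vertical run of m edges has m+1 endpoints. Hence |N(K)| ≥ |K|+ρ+κ+1.

Equality means that each row is an interval, the columns are consecutive, and the edges on each vertical line form one segment. By symmetry, equality also gives the transposed conditions. Together these say that K is monotone. ∎

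**Lemma 2.** *Let S be a finite set of sites.*

(a) *If |S| ≥ n, then σ(S) ≥ 2ℓ+1. Equality holds exactly for monotone shapes whose box has semiperimeter 2ℓ.*

(b) *If |S| > n−ℓ, then σ(S) ≥ 2ℓ. For |S| = n−1 equality forces a block, and for |S| = n−2 a block minus a corner cell.*

(c) *A shape with n−1 cells and σ ≤ 2ℓ+1 is monotone.*

(d) *Shapes with 1, 2, 3, 4 cells have σ ≥ 3, 4, 5, 5, respectively. Equality forces a domino for two cells and a 2×2 square for four.*

*Proof.* Let ρ and κ count rows and columns, summed over the colours. Then |S| ≤ ρκ and σ(S) ≥ ρ+κ+1, and the latter is strict unless S is a monotone shape. If ρ+κ ≤ 2ℓ−2, then ρκ ≤ n−ℓ. Also,

$$\rho+\kappa\le 2\ell-1\ \Longrightarrow\ \{\rho,\kappa\}=\{\ell-1,\ell\}\ \text{ or }\ \rho\kappa\le n-3.\tag{1}$$

These facts give (a), (b) and (d). The remaining case of (c) is a full product of ℓ−1 lines with ℓ lines. A gap between these lines would add at least ℓ corners, so there is none. ∎

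A shape attaining equality in (a) has a box with sides ℓ±t and misses at most ℓ−1−t² of its cells. This is less than either side, so the shape contains a full row and a full column. It is therefore its box with four Young diagrams removed at the corners. Conversely, any four diagrams of total size at most ℓ−1−t² give such a shape.

We need two facts about a monotone shape K.

**(M1)** An edge with both ends in N(K) lies in K. Hence every cell outside K has a corner outside N(K), and two side-by-side cells outside K share such a corner.

**(M2)** If a point y lies outside K, then some closed quadrant with apex y misses K. Indeed, one horizontal and one vertical half-line from y miss K. Since K is connected, it misses either the quadrant they bound or the opposite one.

Now let d = 4|S| − #{bonds} be the number of *missing bonds* of a configuration. Each site of N(S)∖T, which we call a *vacancy*, accounts for at least one missing bond. So

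$$|T|+d\ge |N(S)|,\tag{2}$$

and therefore

$$H=a(|T|-|S|)+d-\varepsilon|S|\ \ge\ a\sigma(S)+(1-a)d-\varepsilon|S|.\tag{3}$$

Call the configuration *tight* if equality holds in (2). Then every type 1 particle has a bond, and every vacancy is a private corner of S.

**Lemma 3.** *At level n we have H ≥ E\*, with equality exactly on 𝒟_C. At level n−1, H ≤ E\* forces S to be a block.*

*Proof.* Combine (3) with Lemma 2(a) and (b). ∎

Call a path *admissible* if H ≤ Γ along it. Let X₀ be the set of configurations joined to □ by an admissible path of level at most n, and put **𝒬 = X₀ ∩ 𝒟_C**. We will show that 𝒫 = 𝒬.

Creating a type 2 particle costs b. By Lemma 3, an admissible path can therefore leave X₀ only by a step from 𝒬 to 𝒬^bd2. For the same reason, each member of 𝒬 is joined, by an admissible path at level n, to an arrangement containing a block.

## 3. Which droplets cannot be reached

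At level n, put k = |T|−n−(2ℓ+1) and s(S) = σ(S)−(2ℓ+1). Then

$$H=E^*+ak+d,\qquad k+d\ge s(S).\tag{4}$$

A *jump* is an admissible hop of a type 2 particle at level n. The other type 2 particles are its *spectators*. Jumps are reversible, so the next lemma applies both before and after a jump.

**Lemma 4.** *Let μ = 3 in RA and μ = 4 in RB. If a jump x → y starts from the arrangement S, then s(S) ≤ μ. If s(S) = μ, then no spectator neighbours x or y, and at least μ−1 corners of y other than x are corners of spectators.*

*Proof.* The two configurations have the same k. Both have d ≥ 1, since the bond xy is missing. If k+d ≥ m and d ≥ e, then ak+d ≥ am+(1−a)e.

- In RA, a > 3ε > 3(1−a), so a > 3/4. The pairs (m,e) = (4,1) and (3,3) give 1+3a and 3, both greater than b.
- In RB, a > 1/2. The pairs (5,1) and (4,2) give 1+4a and 2+2a, both greater than b.

Thus k+d ≤ μ on both sides of the jump, and k+d = μ forces d ≤ 5−μ. By (4), s(S) ≤ μ.

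Suppose s(S) = μ. Then the first configuration is tight, and d ≤ 5−μ ≤ 2 on both sides. A spectator next to x or y would give d ≥ 3. After the jump, the particle at y has at least μ−1 bonds. By tightness its partners lie in N(S). They have the colour of x, so they are corners of spectators. ∎

A *notch* of a shape K is a cell with exactly three corners in N(K). In RB, a jump from an arrangement with s = 4 must therefore enter a notch through its fourth corner.

**Proposition 5.** *In RA, 𝒬 ⊂ 𝒟_A.*

*Proof.* For a corner cell c of a block R, choose coordinates with c = (0,0) and all sites of R in {u,v ≤ 0}. Put Q = {u,v ≥ 0}, and call the colour of R even. We show that jumps preserve the following property:

(∗) *For some R and c, the arrangement contains R−c and a site of Q.*

It holds whenever the arrangement contains a block.

Let A be an even shape obtained from R by deleting one or two cells and adding i cells outside R. It meets every row and column of R. By Lemma 1,

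$$\sigma(A)\ge 2\ell+\min(i,1),\qquad\text{and}\qquad \sigma(A)\ge2\ell+2\ \text{ if $c\notin A$ and $A$ has a site in $Q$.}\tag{5}$$

For the second bound, a site of Q either adds both a row and a column, or adds one line and leaves a gap at c.

*Case 1: S contains R.* Only a jump x → y with x ∈ R needs attention. After it, (5) and Lemma 2(d) give σ ≥ (2ℓ+1)+3 or σ ≥ 2ℓ+4, according to the colour of the extra particle. So s = 3, and by Lemma 4 no spectator neighbours y. Thus x is a corner cell of R and y lies in its quadrant.

*Case 2: S = R−c+w+z, with c ∉ S and w ∈ Q.* Suppose a cell of R−c jumps, and let i be the number of even sites among w and z. After the jump, (5) and Lemma 2(d) give σ ≥ (2ℓ+i)+(5−i). So s ≥ 4, which is impossible.

Suppose w jumps to w′ ∉ Q. Up to symmetry, w = (0,t) with t ≥ 1, and w′ is a left corner of w. As in Case 1, the new arrangement has s = 3, so its even part A has σ(A) ≤ 2ℓ+1. By (5), A has no site in Q. Hence neither right corner of w is in N(A). But Lemma 4, applied to w′ → w, requires two corners other than w′ in N(A). This is a contradiction, so (∗) is preserved.

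Finally, by (5), a member of 𝒟_C satisfying (∗) contains c. It therefore lies in 𝒟_A. ∎

**Proposition 6.** *In RB, 𝒬 ⊂ 𝒟_B.*

*Proof.* Take [P] ∈ 𝒟_C∖𝒟_B and call its colour even. Up to transposition, P lies in an infinite strip Z of ℓ−2 rows of even cells. Every block has at least three cells outside Z. So it suffices to show that an admissible path at level n from [P] never has three type 2 particles outside Z.

Consider a jump x → y that raises their number from one to two, and let z be the other particle outside Z. By (1), the n−2 particles in Z meet at least 2ℓ rows and columns in total. If z is even, it adds a row, and σ ≥ (2ℓ+2)+3. If z is odd, then σ ≥ (2ℓ+1)+4. By Lemma 4, equality holds. Thus s = 4, the even part K is monotone, and the odd part is a cell or a domino.

The next jump enters a notch. A cell or a domino has none, so it enters a notch of K.

- If z is odd, then K ⊂ Z, so this notch lies in Z.
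- If z is even, the jumping particle is y. At most one notch has y as its fourth corner, namely the cell opposite the quadrant in (M2). By Lemma 4, x is such a notch. So the particle returns to x.

In both cases the number outside Z returns to one. ∎

## 4. Which droplets can be reached

"Below Γ" always means strictly below. For a monotone shape K of interior sites, put

$$E(K)=H([K])=a\sigma(K)-\varepsilon|K|,\qquad W(K)=E(K)+a+b-1=E(K)+3-\varepsilon.$$

A *rim cell* is a cell of the same colour, outside K, with a corner in N(K). Let (K;x) be [K] with an extra type 2 particle at x.

For a corner y ∉ N(K), the diagonal of the quadrant in (M2) is a lattice path from y to ∂Λ, the *ray* of y. It is empty in [K]. Apart from y, it contains no rim cell and no corner of a rim cell.

**Lemma 7.** *Let x and x′ be distinct rim cells with centres in Ω.*

(a) *Φ([K],(K;x)) ≤ E(K)+b and Φ((K;x),[K+x]) ≤ W(K).*

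(b) *If x and x′ share an interior corner y ∉ N(K), then Φ([K+x],[K+x′]) ≤ W(K).*

(c) *If x and x′ are interior and share a corner y ∉ N(K) on the wall, the bound is W(K)+a. It is W(K) if their other common corner v is a private corner of K.*

*Proof.* (a) Bring a type 2 particle to x along the ray of one of its corners. It gains a bond there. Then fill the vacant corners of x in Ω along their rays. Each new particle costs a and then gains 1 > a.

(b) Starting from (K;x), bring a type 1 partner along the ray of y to the site next to y. Move x → y → x′ and remove the partner. The moving particle always has a bond. Now use (a).

(c) Bring the partner through y to x′, and move x → y. The energy is now W(K). By symmetry, it suffices to replace the partner at x′ by one at x. If v is private, move v → x and then x′ → v, at no cost.

In general, bring a second type 1 particle from outside Ω to x, through the other corner of x on that side of the wall. If this corner is occupied, its occupant has one bond; move it to x at no cost and let the newcomer replace it. The energy is at most W(K)+a. Remove the partner at x′ by the reverse procedure. ∎

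**Growth.** By (a), a rim cell can be added below Γ whenever E(K) < E\*. Adding a line of m cells to a rectangle changes E by a−mε. The largest intermediate change is a−ε, after the first cell.

Any block R can be grown from one cell by adding lines of length at most ℓ−1, each of which raises E. Every shape along the way has E < E(R)+a−ε = E\*. The first cell is built at height a+b, which is below Γ because E\* > 3a−ε > a. Hence

$$\Phi(\square,[R+x])<\Gamma\quad\text{for every interior block $R$ and rim cell $x\in\Omega$.}\tag{6}$$

An ℓ×ℓ square K grows to ⊞ by adding lines of length at least ℓ, each of which lowers E. Along the way E ≤ E(K)+a−ε = E\*+a−ℓε < E\*. Hence

$$\Phi([K],\boxplus)<\Gamma\quad\text{for every interior $\ell\times\ell$ square $K$.}\tag{7}$$

**Turns.** Given a shape attaining equality in Lemma 2(a), number the cells of its box as [1,w]×[1,h], with w = ℓ+t, h = ℓ−t and t ≥ 0. Since M−w ≥ 3, we may reflect so that two more rows fit above the box and two more columns fit to its right.

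For t ≥ 1, a *turn* moves the cells of column w, from the top down, to (2,h+1), (3,h+1), and so on. We use it only when columns 2,…,w−1 are full and column w starts in row 1. Each cell walks up column w and then left along row h+1, by Lemma 7(b). The shape K that stays fixed during a walk is monotone, with σ(K) ≤ 2ℓ+2. So, if |K| ≥ n−1, the turn has height at most E\*+3+a. In RC this is below Γ.

**Proposition 8.** *The following are joined to □ below Γ: all of 𝒟_A; all of 𝒟_B° in RB; all of 𝒟_C in RC.*

*Proof.* The first claim is (6). For the others, start from [P] and transfer cells between its corner diagrams, one at a time. We transfer only within the south-west diagram, or among the other three.

A transfer has the form K+x → K+x′. The cell x has a private corner in K+x, so σ(K) ≤ 2ℓ+1, and K is monotone by Lemma 2(c). If K is a block, we are done by (6). Otherwise K has the same box as P, and W(K) = E\*+3.

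Along the boundary of K, the rim cells form a closed chain of side-by-side cells. Deleting those in row 0 or column 0 leaves at most two arcs: one along the south-west staircase, and one containing all the rest. So x and x′ lie on the same arc. By (M1) and Lemma 7, the transfer has height at most E\*+3 if the box does not touch the wall, and at most E\*+3+a in any case. Under our hypotheses it stays below Γ.

By such transfers, move all the missing cells into column 1. For t ≤ 1 the result is in 𝒟_A. For t ≥ 2 we are in RC, and a turn gives a member of 𝒟_C with t reduced by one. Conclude by induction. ∎

**Proposition 9.** *Let [P] ∈ 𝒟_B, or let [P] ∈ 𝒟_C in RC. Then Φ((P;x),⊞) < Γ for some interior rim cell x.*

*Proof.* Call a shape *ripe* if it has more than n cells and σ = 2ℓ+1. A ripe shape has E < E\*, so its box can be filled below Γ. All ripe shapes with the same box are therefore joined below Γ. We show by induction on t that they are joined to ⊞ below Γ.

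For t = 0, use (7). For t = 1, take the block [1,w−1]×[1,h] together with (w,1) and (w,2), and turn it. In both walks the fixed shape K is a block with one cell attached to a side. So W(K) = E\*+a+b−1 < Γ, and the result is ripe with t = 0. For t ≥ 2 we are in RC, and we turn the full box.

If P does not fill its box, choose x so that P+x is ripe, and apply Lemma 7(a), noting that W(P) < Γ. If P fills its box, then t² = ℓ−1, so t ≥ 2 and we are in RC. Take x = (1,h+1). A turn then makes P+x ripe. ∎

**Lemma 10.** *Every member of 𝒬 is joined to □ below Γ.*

*Proof.* By Propositions 5, 6 and 8, only droplets touching the wall in RB remain.

Suppose b ∉ ℤ+aℤ. Take an admissible path in X₀ from □ to the droplet, and let η be its last configuration at level n−1. Its arrangement is a block R, and H(η) ≤ E\* < E(R)+a. By (2) and (3), η is tight, so it is [R] minus some corner particles. It can thus be reached below Γ: build [R] and remove those particles, at height at most H(η)+a. By (4), the rest of the path never has energy exactly Γ.

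The case b ∈ ℤ+aℤ is covered by Proposition 12. ∎

## 5. Proof of the theorem

Propositions 5, 6 and 8 show that 𝒬 has the description claimed for 𝒫.

**The gate.** Every admissible path from □ to ⊞ first leaves X₀ by a step from 𝒬 to 𝒬^bd2, where the energy is Γ. So Γ\* ≥ Γ.

Conversely, take [P] ∈ 𝒬 and z ∈ ∂Λ. Reach [P] below Γ and create a type 2 particle at z. The ring Λ∖(Ω∪∂Λ) is connected and contains a neighbour of z. Move the particle through this ring and along a ray to the cell x of Proposition 9. Then continue to ⊞ below Γ. This path is admissible and meets 𝒬^bd2 only at (P;z). Hence Γ\* = Γ, and 𝒬^bd2 is a minimal gate.

No ξ ∈ X₀ lies in a minimal gate. Otherwise some optimal path would meet that gate only at ξ. After ξ, the path next leaves X₀ from some [P] ∈ 𝒬. Replacing its part up to [P] by the path of Lemma 10 would give an optimal path avoiding the gate.

Thus optimal paths first enter 𝒢 exactly when they first leave X₀. It follows that 𝒫 = 𝒬 and 𝒞_bd = 𝒬^bd2, which gives (H3-a).

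**(H3-b) and (H3-c).** Consider a move from 𝒞\*. Creation raises the energy, and the type 2 particles of the droplet are blocked. A hopping type 1 particle loses at least one bond and can gain a bond only with the free particle. So a move that does not raise the energy is one of the following:

- annihilation of the free particle;
- a hop of the free particle;
- a hop of a singly bonded type 1 particle to a site where it binds to the free particle.

None of these adds a particle or a cluster, which proves (H3-b). Each ends in 𝒫 ∪ 𝒞\* ∪ 𝒞_att, so an admissible path can leave X₀ ∪ 𝒞\* only through 𝒞_att. Together with Proposition 9, this proves (H3-c).

**The count.** A block has two orientations and 4ℓ−2 places for an attached cell, which gives 8ℓ−4. An (ℓ+t)×(ℓ−t) box carries p(ℓ−1−t²) shapes, one for each quadruple of Young diagrams of that total size. Every shape of 𝒟_B has a translate off the wall. Sum over |t| ≤ 1 in RB and over t² < ℓ in RC. ∎

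**Remark 11 (correction 3 is necessary).** Take a block with north-east cell (0,0) and a long right side, and attach (1,−2). Bring the free particle to (3/2,−½). Move the type 1 particle at (½,½) to (1,0), at no cost. Move the free particle to (1,−1), reaching energy Γ−2. Create one type 1 particle, and use it and the one at (1,0) to fill the two vacancies. The resulting shape is ripe with t = 0, and it grows to ⊞ below Γ. This optimal path never consists of a member of 𝒫 with just one type 2 particle attached.

## 6. Droplets touching the wall in RB

If ak+d = b has integer solutions, a droplet at the wall might be reachable at height exactly Γ but not below it. We exclude this.

**Proposition 12.** *For all parameters in RB, every member of 𝒬 is joined to □ below Γ.*

*Proof.* Call a shape S of n sites of Ω *good* if Φ(□,[S]) < Γ, and *bad* otherwise. Suppose [P] ∈ 𝒬 with P bad. Follow an admissible path at level n from [P] until its arrangement first contains a block.

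Call the colour of P even, and let j be the number of odd type 2 particles. A jump is *up* or *down* according as it raises or lowers j. An *episode* is a maximal stretch of the path with j ≥ 1. We show that an episode starting from a bad shape with no block ends at another such shape. This gives a contradiction.

By (4), the admissible pairs (k,d) with k+d ≥ 3 are

$$(0,3),\qquad (1,2),\qquad\text{and some pairs with } k\ge2,\ d\le1.\tag{8}$$

Among these, only (3,1) has k+d ≥ 4 and d ≥ 1. A move changes at most one of k and d.

In the absence of a block, Lemma 2 gives s ≥ 3 for j = 1, 2 and s ≥ 4 for j = 3, 4. There is one exception: ℓ = j = 4 with a 3×3 even part. Steps 1–4 apply up to its first occurrence, and Step 5 shows that it does not occur.

**Step 1: arrangements with j ≥ 1 and s = 4 are dead ends.** Call them *rigid*, and write A and B for their even and odd parts. A jump from a rigid arrangement enters a notch. Cells, dominoes and 2×2 squares have no notch. So an up jump from a rigid arrangement leads to a rigid one with j = 3 or 4, and every rigid stretch begins with an up jump. It suffices to show that a down jump from a rigid arrangement undoes the up jump that produced it.

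Let j ≥ 2, and suppose that two different down jumps y → x and y′ → x′ are possible. Then x ≠ x′ by Lemma 4. Put A′ = A+x+x′. If y = y′, then σ(A′) = σ(A)−1, contrary to Lemma 2. So σ(A′) = σ(A), and y, y′ ∈ B are private corners of different cells of A′. Apply Lemma 2.

- If j = 2, then A′ is monotone and B is a domino. This contradicts (M1).
- If j = 3, then A′ is a block. Its private corners are at least 3 apart, while the sites of B are at most 2 apart.
- If j = 4, then A′ is a block minus a corner cell and B is a 2×2 square. So y and y′ flank the missing cell. Then B meets N(A), contradicting d = 1.

Now let j = 1, after an up jump x → y. Until the next jump, (k,d) = (3,1) and the configuration is tight. There is thus a single vacancy, initially at x, and it moves through private corners of A+y.

Suppose the particle descends to another notch x′. Then A+x+x′ is ripe, so it has at least two full rows and two full columns. Hence x and x′ lie side by side on a straight piece of its boundary. To get from x to x′, the vacancy must visit their other common corner v, or the reflection of v through y. But v has two neighbours in A, and by (M1) its reflection has none. So this is impossible.

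**Step 2: what remains.** Delete the rigid stretches; an episode that disappears returns to its starting shape. By Lemma 2, the remaining arrangements with j ≥ 1 and no block have s = 3 and one of two forms:

- K+y, with K monotone;
- A plus an odd domino, with A = R−c a block minus a corner cell.

The second form is entered by a jump from a *protuberance* x, that is, a cell outside R sharing an edge with A. By (8), the configuration is tight or has d ≤ 1. So x, and the landing site of any down jump, are private corners of the domino.

These private corners are the vertices of a 1×2 rectangle. If c = (0,0) were one of them, then x would be (−2,1) or (1,−2), in the coordinates of Proposition 5. The domino would then lie against A and give d ≥ 4. So no block appears during the episode.

Consequently the episode ends at a shape, and it stays in one of the three classes in (8). Its first and last jumps connect an arrangement K+y with a shape K+x. Here x is a rim cell of K. Indeed, for k ≤ 1 the particle at x has a bond and T ⊂ N(K+y). For k ≥ 2 it has three bonds, and at most one type 1 particle lies outside N(K+y).

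If the final shape contains a block, then this block is interior, because d ≤ 3. The shape is then good by (6). It therefore remains only to show that the final shape is bad.

**Step 3: episodes with k ≤ 1.** The episode, including the configurations just before and after it, has energy at most E\*+3 < Γ.

Consider either of these two configurations, with arrangement K+x. By tightness of K+y, its type 1 particles lie on N(K) or next to y, and the vacancies in N(K) are private corners of K. There is at least one type 1 particle next to y, and none of these has a bond. Remove them along rays. Then fill the vacancies in Ω, starting with those of K, which are reached through an adjacent empty cell using (M1) and (M2). This leads to [K+x] without exceeding the starting energy. So the initial and final shapes are joined below Γ, and both are bad.

**Step 4: episodes with k ≥ 2.** Here d ≤ 1, so all type 2 particles are interior and no two are neighbours. Given K+y, consider the shapes K+x with x a rim cell having corner y. By Lemma 7(b) they are all good or all bad, since W(K) = E\*+3 < Γ. Call K+y *bad* if one of them is bad.

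We must check that badness survives a passage through A plus a domino {y,y′}. Let this be entered from the bad arrangement (A+x)+y′ by the jump x → y, and left by a jump to a protuberance x′ ≠ x.

If y′ jumps to x′, then x′ is a rim cell of A+x at y′, so A+x+x′ is bad. Since x is a rim cell of A+x′ at y, the arrangement (A+x′)+y is bad.

If y jumps to x′, then x and x′ lie side by side, y is their common outer corner, and y′ lies directly beyond y. Let q be the cell directly beyond x′. It is a rim cell of A+x at y′. The cells q and x′ share the private corner y of A+x. So Lemma 7(b) or (c) joins A+x+q to A+x+x′ at height at most E\*+3. Thus A+x+x′ is bad, and by symmetry so is (A+x′)+y′.

**Step 5: the exception.** Let ℓ = 4. By Step 1, the exceptional arrangement would first be reached by two up jumps from A = R−c plus an odd pair. This pair is a domino, since otherwise the arrangement would be rigid and would have been entered from one containing R.

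The two jumps empty the short side of R through c and complete the domino to a 2×2 square. Say they move the cells (−2,0) and (−1,0). They land at height ½. So the domino consists of the two upper corners of one of (−2,1) and (−1,1), and it was entered from the other of these two cells. By Step 4, A+(−2,1)+(−1,1) is bad.

But Lemma 7(b) and (c) allow the walk (−1,1) → (0,1) → (0,0) at height at most E\*+3. It ends in 𝒟_A, a contradiction. ∎

**Remark 13 (correction 2 is necessary).** Let ℓ ≥ 5. Place the box [1,ℓ−1]×[1,ℓ+1] with its left side on the wall, and obtain P by deleting (1,1),…,(1,ℓ−2). Then [P] ∈ 𝒟_B. Put x₀ = (1,ℓ−2). Follow any admissible path at level n from [P], deleting rigid stretches as in Step 1.

As long as no type 2 particle has entered x₀, the even part K of every arrangement K+y is P minus one cell. Indeed, P minus any two cells meets all rows and columns of the box. So, inductively, the next K has the same box, and its first column is an interval above x₀. For the same reason, neither a block nor the second form of Step 2 appears.

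Both right corners of x₀ have at least two neighbours in K, so a type 2 particle there would give d ≥ 4. A particle can therefore enter x₀ only from a corner y on the wall. It reached y from the other neighbour x of y in Ω, with (k,d) = (0,3). The configuration stays tight, and its only vacancy in Ω starts at x. To reach x₀, this vacancy must pass through a right corner of x₀, which is not private. Hence x₀ is never entered, no block is reached, and [P] ∉ 𝒫.
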